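\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathbb H}
\newcommand{\A}{\mathbf A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ve}{\mathbf e}
\newcommand{\vp}{\mathbf p}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\ii}{\mathrm i}
\newcommand{\rank}{\operatorname{rank}}


\begin{document}

\title{Affine Phase Retrieval via Line Transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery of a vector in $\C^d$ from the magnitudes of $m$ affine measurements. Gao, Sun, Wang and Xu proved that the minimal number of measurements is $3d$, and that $4d-1$ generic measurements suffice. We derive both results from one observation: recovery fails exactly when some real line meets, or is parallel to, each of the $m$ hyperplanes on which the measurements vanish. The proofs use only plane geometry, linear algebra and continuity. In particular, they do not use the $4d-4$ theorem of standard phase retrieval or the dimension theory of varieties. We also give short proofs of the measurement numbers for real and for sparse signals.
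\end{abstract}

\maketitle

\section{Introduction}

\subsection{Phase retrieval}

Let $\H=\R$ or $\C$. Standard phase retrieval asks for a signal $\vx\in\H^d$, up to a unimodular factor, given the magnitudes of $m$ linear measurements. A basic question is how large $m$ has to be. Balan, Casazza and Edidin \cite{BCE} showed that the answer for $\R^d$ is $2d-1$, and that $4d-2$ generic measurements suffice for $\C^d$. Conca, Edidin, Hering and Vinzant \cite{CEHV} lowered the latter number to $4d-4$. Their proof passes to matrices of rank at most two, complexifies the resulting incidence variety, and computes its dimension from the fibres of a projection. Li \cite{Li} recently showed that $4d-5$ measurements fail on a nonempty open set.

\subsection{Phase retrieval from affine measurements}

For $\A=(\ba_1,\ldots,\ba_m)^\top\in\H^{m\times d}$ and $\bb=(b_1,\ldots,b_m)^\top\in\H^m$, put
\[
  \ell_j(\vx):=\ba_j^\top\vx+b_j,\qquad j=1,\ldots,m.
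\]
The pair $(\A,\bb)$ is {\em affine phase retrievable} if $\vx\mapsto(|\ell_1(\vx)|,\ldots,|\ell_m(\vx)|)$ is injective on $\H^d$. It is {\em $s$-sparse affine phase retrievable} if this map is injective on the vectors with at most $s$ nonzero entries. Using the Hermitian product in place of $\ba_j^\top\vx$ only conjugates $\A$ or $\vx$, and affects none of the theorems.

A property holds for {\em generic} $(\A,\bb)$ if it holds outside the zero set of a nonzero polynomial in the real coordinates of $(\A,\bb)$. It then holds on a dense open set with null complement, which is the definition used in \cite{GSWX}.

The main theorem of Gao, Sun, Wang and Xu \cite{GSWX} states that the minimal number of measurements for $\C^d$ is exactly $3d$. They prove it from a characterization of injectivity, obtained by polarizing $|\ell_j|^2$, and a coordinate computation in the plane. They complement it by showing that $4d-1$ generic measurements suffice, which they deduce from the theorem of \cite{CEHV} in $\C^{d+1}$. Huang and Xu \cite{HX} extended these results to norms of vector-valued affine maps. They take the same route to the minimal number, and use algebraic geometry for the generic one.

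\subsection{Our contribution}

The measurement numbers in this paper are all due to \cite{GSWX}; our contribution is to their proofs. In Section 2 we show that $(\A,\bb)$ fails on $\C^d$ exactly when the hyperplanes $\{\ell_j=0\}$ have a real line as a common transversal. Both numbers can be read from this picture. Any $d$ independent hyperplanes share a point, and some line through that point is transversal to $2d-1$ more, so $3d-1$ measurements never suffice. The real lines in $\C^d$ depend on $4d-2$ parameters and each hyperplane imposes one condition, so $4d-1$ generic measurements do.

For the number $3d$, the criterion replaces both computations of \cite{GSWX} by a single use of the perpendicular bisector. The gain is larger for $4d-1$. There the theorem of \cite{CEHV}, and the reduction to it, are replaced by one explicit polynomial map whose domain is smaller than its target. Section 3 treats real signals, where the long case analysis behind the sparse lower bound $2s+1$ becomes a single paragraph. We do not revisit the results of \cite{GSWX} on non-openness and stability.

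Several ingredients are borrowed. Starting the lower bounds at a common zero of $d$ measurements, and then counting linear equations, is the idea of \cite{GSWX}. For $d=1$ our criterion is the known collinearity condition; see \cite[Lemma 3.1]{GSWX} and, for standard phase retrieval in $\C^2$, Grohs, Liehr and Rathmair \cite{GLR}. Counting the parameters of the failing measurements goes back to \cite{BCE}, and Lemma \ref{le:count} is classical. We have not found the formulation by transversals in the literature. No cited result is used in the proofs below.

\section{Affine Phase Retrieval for Complex Signals}

\subsection{Complex affine phase retrieval}

A {\em real line} in $\C^d$ is a set $\Lambda=\vv+\R\vw$ with $\vw\neq0$. We call $\Lambda$ a {\em transversal} of $(\A,\bb)$ if each $\ell_j$ has a zero on $\Lambda$ or is constant on $\Lambda$.

\begin{theorem}\label{th:line}
Let $\vv,\vw\in\C^d$ with $\vw\ne0$. The signals $\vv+\ii\vw$ and $\vv-\ii\vw$ have the same magnitudes if and only if $\vv+\R\vw$ is a transversal. Hence $(\A,\bb)$ is affine phase retrievable if and only if it has no transversal.
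\end{theorem}

\begin{proof}
The function $z\mapsto\ell_j(\vv+z\vw)$ on $\C$ is either constant or of the form $c(z-z_j)$ with $c\neq0$. In the first case its moduli at $\ii$ and $-\ii$ agree. In the second case they agree exactly when $z_j$ is equidistant from $\ii$ and $-\ii$, that is, when $z_j$ is real. This proves the first statement. The second follows because any two distinct signals can be written as $\vv\pm\ii\vw$.
\end{proof}

\subsection{Minimal measurement number}

We now prove the main theorem, which is \cite[Theorem 3.2]{GSWX}.

\begin{theorem}\label{th:3d}
\begin{itemize}
\item[\rm (i)] No $(\A,\bb)\in\C^{m\times(d+1)}$ with $m<3d$ is affine phase retrievable.
\item[\rm (ii)] Let $\ba_1,\ldots,\ba_d$ be a basis of $\C^d$, and for each $j$ let $b_{j1},b_{j2},b_{j3}\in\C$ be non-collinear. Then the $3d$ measurements $\ba_j^\top\vx+b_{jk}$ are affine phase retrievable.
\end{itemize}
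\end{theorem}

\begin{proof}
(i) If $\rank\A<d$, any line with direction in $\ker\A$ is a transversal. Otherwise $d$ of the $\ell_j$ have a common zero $\vv$. For each $j$ with $\ell_j(\vv)\neq0$, require $r_j:=\ba_j^\top\vw/\ell_j(\vv)$ to be real. These are at most $m-d<2d$ real linear conditions on $\vw\in\C^d$, so some $\vw\neq0$ satisfies them. For these $j$, the function $\ell_j(\vv+t\vw)=\ell_j(\vv)(1+r_jt)$ is constant or has a real zero. Thus $\vv+\R\vw$ is a transversal.

(ii) Given a real line $\Lambda=\vv+\R\vw$, choose $j$ with $\ba_j^\top\vw\neq0$. Then $\vx\mapsto\ba_j^\top\vx$ maps $\Lambda$ onto a line in the plane $\C$, which must miss one of the three points $-b_{jk}$. The corresponding measurement is nonconstant and has no zero on $\Lambda$. So there is no transversal.
\end{proof}

\begin{remark}
Theorem \ref{th:line} also gives the characterizations in \cite[Theorem 3.1]{GSWX}. With $\vu=\ii\vw$, the function $\ell_j$ is constant or has a zero on $\vv+\R\vw$ exactly when $\Re\bigl(\overline{\ba_j^\top\vu}\,\ell_j(\vv)\bigr)=0$. This quantity is half the derivative of $|\ell_j|^2$ at $\vv$ in the direction $\vu$.
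\end{remark}

\subsection{Generic measurements}

We need only the fact that $N$ polynomials in fewer than $N$ variables are algebraically dependent.

\begin{lemma}\label{le:count}
Let $F:\R^n\to\R^N$ be a polynomial map with $n<N$. Then some nonzero polynomial vanishes on the closure of the image of $F$.
\end{lemma}

\begin{proof}
Let $e$ bound the degrees of $F_1,\ldots,F_N$. The $(D+1)^N$ products $F_1^{\alpha_1}\cdots F_N^{\alpha_N}$ with $0\le\alpha_k\le D$ lie in a space of polynomials of dimension at most $(eND+1)^n$. For large $D$ they are therefore linearly dependent. This gives $P\neq0$ with $P\circ F=0$, and $P$ vanishes on the closure by continuity.
\end{proof}

The next result is \cite[Theorem 3.4]{GSWX}.

\begin{theorem}\label{th:generic}
If $m\ge4d-1$, then a generic $(\A,\bb)\in\C^{m\times(d+1)}$ is affine phase retrievable.
\end{theorem}

\begin{proof}
Put $t_1=0$ and $t_2=1$. For $\vv,\vw\in\C^d$ and $t_3,\ldots,t_m\in\R$, define
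\[
  F(\A,\vv,\vw,t_3,\ldots,t_m):=(\A,\bb),\qquad b_j=-\ba_j^\top(\vv+t_j\vw).
\]
This is a polynomial map in $2md+4d+m-2$ real variables, and its target has the larger real dimension $2md+2m$. By Theorem \ref{th:line} and Lemma \ref{le:count}, it is enough to show that a pair $(\A,\bb)$ with a transversal $\Lambda$ lies in the closure of the image of $F$.

If $\ell_j$ equals a constant $c$ on $\Lambda$, take a distant point $\vp\in\Lambda$ and make the replacement
\begin{equation}\label{eq:tilt}
  \ba_j\ \longmapsto\ \ba_j-c\,\overline{\vp}/\|\vp\|^2 .
\end{equation}
This moves $\ba_j$ by $|c|/\|\vp\|$ and makes $\ell_j(\vp)=0$. So, after an arbitrarily small perturbation, $b_j=-\ba_j^\top\vp_j$ with $\vp_j\in\Lambda$ for every $j$. Moving $\vp_2$ slightly along $\Lambda$, and $b_2$ with it, we may also assume $\vp_1\neq\vp_2$. Then $\vp_j=\vp_1+t_j(\vp_2-\vp_1)$ with $t_j$ real, and $(\A,\bb)=F(\A,\vp_1,\vp_2-\vp_1,t_3,\ldots,t_m)$.
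\end{proof}

\subsection{Sparse complex affine phase retrieval}

The same argument gives \cite[Theorem 3.5]{GSWX}.

\begin{theorem}
If $m\ge4s+1$, then a generic $(\A,\bb)\in\C^{m\times(d+1)}$ is $s$-sparse affine phase retrievable.
\end{theorem}

\begin{proof}
Fix $I,J\subset\{1,\ldots,d\}$ of size at most $s$. For $\vx$ supported in $I$, $\vy$ supported in $J$ and $t_1,\ldots,t_m\in\R$, define
\[
  F_{I,J}(\A,\vx,\vy,t_1,\ldots,t_m):=(\A,\bb),\qquad
  b_j=-\ba_j^\top\Bigl(\frac{\vx+\vy}{2}+t_j\frac{\vx-\vy}{2\ii}\Bigr).
\]
Suppose that two such signals $\vx\neq\vy$ have the same magnitudes. By Theorem \ref{th:line} and the perturbation \eqref{eq:tilt}, the pair $(\A,\bb)$ lies in the closure of the image of $F_{I,J}$. This map has at most $2md+4s+m<2md+2m$ real variables. Apply Lemma \ref{le:count}, and multiply the resulting polynomials over all $I,J$.
\end{proof}

\section{Affine Phase Retrieval for Real Signals}

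\subsection{Real affine phase retrieval}

On the real axis only $0$ is equidistant from $1$ and $-1$. Hence, as in Theorem \ref{th:line}, two real signals $\vv\pm\vu$ have the same magnitudes if and only if
\begin{equation}\label{eq:real}
  \ell_j(\vv)=0\quad\text{or}\quad\ba_j^\top\vu=0,\qquad\text{for each }j.
\end{equation}
For completeness we include \cite[Theorems 2.2 and 2.3]{GSWX}, with essentially the original argument.

\begin{theorem}
No $(\A,\bb)\in\R^{m\times(d+1)}$ with $m<2d$ is affine phase retrievable. For $m\ge2d$, a generic one is.
\end{theorem}

\begin{proof}
Let $m<2d$. If $\rank\A<d$, then \eqref{eq:real} holds with a nonzero $\vu\in\ker\A$. Otherwise $d$ of the $\ell_j$ have a common zero $\vv$, and some $\vu\neq0$ is orthogonal to the other $m-d<d$ vectors $\ba_j$.

Let $m\ge 2d$. Generically, any $d$ rows of $\A$ and any $d+1$ rows of $(\A,\bb)$ are independent. For $\vu\neq0$, the two alternatives in \eqref{eq:real} then hold for at most $d$ and $d-1$ indices respectively, so \eqref{eq:real} fails.
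\end{proof}

\subsection{Real sparse affine phase retrieval}

We finish with \cite[Theorem 2.5]{GSWX}.

\begin{theorem}
\begin{itemize}
\item[\rm (i)] If $1\le s\le d-1$ and $m\le 2s$, then no $(\A,\bb)\in\R^{m\times(d+1)}$ is $s$-sparse affine phase retrievable.
\item[\rm (ii)] If $m\ge2s+1$, then a generic $(\A,\bb)\in\R^{m\times(d+1)}$ is $s$-sparse affine phase retrievable.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Keeping only $s+1$ columns of $\A$, we may assume $d=s+1$, so that $m\le2d-2$. We need $\vv$ and $\vu\neq0$ satisfying \eqref{eq:real} such that each of $\vv\pm\vu$ has a zero entry. If $\rank\A<d$, take a nonzero $\vu\in\ker\A$ and $\vv=(u_1,-u_2,0,\ldots,0)^\top$. Otherwise $d$ of the $\ell_j$ have a common zero $\vv$, and the other $m-d\le d-2$ vectors $\ba_j$ are orthogonal to a two-dimensional subspace $U$. Every $\vu\in U$ satisfies \eqref{eq:real}. Since $\dim U=2$, some two entries $u_k,u_l$ of $\vu\in U$ can be prescribed freely. Take $(u_k,u_l)=(v_k,-v_l)$ if $v_l\neq0$, and $(u_k,u_l)=(1,0)$ if $v_l=0$.

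(ii) Suppose that $s$-sparse signals $\vx=\vv+\vu$ and $\vy=\vv-\vu$ have the same magnitudes, and that $u_k\neq0$. Let $\ve_1,\ldots,\ve_d$ be the standard basis. By \eqref{eq:real}, each row $(\ba_j,b_j)$ has one of the forms
\[
  \bigl(\ba_j,\,-\ba_j^\top\vv\bigr)\qquad\text{or}\qquad
  \Bigl(\sum_{l\neq k}c_{jl}(u_k\ve_l-u_l\ve_k),\ b_j\Bigr).
\]
Either form has $d$ parameters besides $\vx$ and $\vy$. Once we fix the two supports, the index $k$ and the form of each row, $(\A,\bb)$ lies in the image of a polynomial map in at most $md+2s<m(d+1)$ variables. There are finitely many such choices, so Lemma \ref{le:count} completes the proof.
\end{proof}

\end{document}
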